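# The moduli stack of Kato surfaces is algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oeljeklaus and Toma constructed coarse moduli spaces of intermediate Kato surfaces with a fixed configuration of curves, treating surfaces with and without vector fields separately. We remove these restrictions. After adding a finite-order level structure, all Kato surfaces with $b_2=n$ have a single fine moduli space. It is a connected Stein manifold, which we identify. The moduli stack of Kato surfaces is the open part $|\mathrm{trace}|<1$ of the quotient of a smooth affine variety by a linear algebraic group. The logarithmic moduli stacks are smooth strata of it.

## 1. Introduction

A *Kato surface* is a minimal compact complex surface with $b_2>0$ that contains a global spherical shell. It is of Enoki, intermediate or Inoue–Hirzebruch type. Its directed configuration of rational curves is encoded by its cyclic *Dloussky sequence*.

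### Previous results

Kato [K] and Dloussky [D1] described these surfaces by contracting germs, and Favre [F] gave normal forms for the germs. The known global moduli results fix the configuration of curves.

- Dloussky and Kohler [DK] treated Enoki surfaces.
- Oeljeklaus and Toma [OT, §7] constructed logarithmically versal families and coarse moduli spaces for each intermediate configuration. To avoid non-separation they put surfaces with and without vector fields into different spaces. These spaces are not fine in general.
- Dloussky [D3] and Bacher [B] parametrized some of these spaces by birational germs.

For varying configurations, Dloussky [D2] constructed $2b_2$-parameter families, which also contain non-minimal surfaces. They are versal outside a non-empty hypersurface. I know of no earlier moduli space covering all configurations.

### Results

A *family* will be a proper smooth holomorphic map over a reduced complex space, all of whose fibres are Kato surfaces with $b_2=n$. No condition is imposed on curves or vector fields. Let $\mathfrak M_n$ be the stack of such families.

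A *level-$N$ structure*, defined in §2, consists of a marked rational curve and $N$-jets of coordinates at the $n$ centres of blowing up.

**Theorem.** Let $n\ge1$, $N\ge4n$ and $d=n(N^2+3N)$. There exist

- a smooth rational affine variety $\mathbf M$ of dimension $d$,
- an algebraic action on $\mathbf M$ of a linear algebraic group $H=H^\circ\rtimes\mathbb Z/n$, with $H^\circ$ connected and solvable of dimension $d-n$,
- an $H$-invariant regular function $t$ on $\mathbf M$,

such that $M=\{|t|<1\}\subset\mathbf M$ has the following properties.

1. $\mathfrak M_n\simeq[M/H]$. In particular, $M$ carries a family from which every family is locally a pull-back. Isomorphism classes are the $H$-orbits, and automorphism groups are the stabilizers.
2. $M$ is a fine moduli space for Kato surfaces with $b_2=n$ and level-$N$ structure. It is biholomorphic to $\Omega\times\mathbb C^{d-4n}$, where
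$$\Omega=\Big\{(A_i)\in GL_2(\mathbb C)^n:\ \prod_i|(A_i)_{11}|<1\Big\}.$$
3. The Enoki locus is $\{t\ne0\}$. Its complement is a simple normal crossing divisor with $n$ components. For each other marked Dloussky sequence $(m_i+2)_{i\in\mathbb Z/n}$, the corresponding locus $M_{\mathbf m}$ is a smooth irreducible locally closed algebraic subvariety of codimension $\sum m_i$. The stack of surfaces with this configuration is $[M_{\mathbf m}/H_{\mathbf m}]$, where $H_{\mathbf m}$ is generated by $H^\circ$ and the rotations preserving $\mathbf m$.

Part 3 treats the moduli problem of [OT] without separating surfaces according to their vector fields. Parts 1 and 2 join all configurations in one space.

**Corollary.** (a) For two families over the same base, the set of points with isomorphic fibres is locally a finite union of differences of analytic sets.

(b) The stack $\mathfrak M_n$ is connected, and $\pi_1(\mathfrak M_n)\cong\mathbb Z/n$.

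A proof of the global spherical shell conjecture has appeared in the preprints [O, L]. Granting it, these results describe all minimal class VII surfaces with $b_2=n>0$. We do not use it.

The main difficulty is at $t=0$. For $t\neq0$, the classification involves $n$ infinite sums of Taylor coefficients (§3). For $t=0$, finitely many coefficients suffice (§4). In §5 we show that, after an algebraic renormalization, the infinite sums extend across $t=0$ and become Taylor coefficients there.

## 2. From surfaces to cycles of germs

### Data

Let $G$ be the group of germs of biholomorphisms of $(\mathbb C^2,0)$, and let $\mathfrak m=(x,y)$. Let $B\subset G$ consist of the germs whose differential preserves the $x$-axis. Let $K$ be the normal subgroup of germs congruent to the identity modulo $\mathfrak m^{N+1}$.

Put $\eta(x,y)=(x,xy)$, a chart of the blow-up. Lifting gives a homomorphism
$$\theta:B\to G,\qquad\theta(b)=\eta^{-1}b\eta .$$
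The germ $\theta(b)$ preserves $\{x=0\}$.

For $g=(g_i)_{i\in\mathbb Z/n}\in G^n$ write
$$g_i=(u_i,v_i),\qquad f_i=\eta g_i=(u_i,u_iv_i),\qquad A_i=Dg_i(0),$$
$$\delta_i=\det A_i,\qquad t_i=(A_i)_{11},\qquad t=\prod_it_i .$$
The differential of $F_i=f_if_{i+1}\cdots f_{i+n-1}$ at $0$ has eigenvalues $t$ and $0$. We call $g$ a *datum* if $|t|<1$.

The group $\Gamma=B^n\rtimes\mathbb Z/n$ acts on data by rotating the indices and by
$$(b\cdot g)_i=\theta(b_i)\,g_i\,b_{i+1}^{-1}.$$
This action preserves $t$. We put $H=\Gamma/K^n$. The group $B/K$ is an extension of the invertible triangular matrices by a unipotent group and has dimension $N^2+3N-1$. So $H$ has the structure stated in the Theorem.

Families of germs are always jointly holomorphic in $(x,y)$ and the parameter, and are considered locally on the base.

### The surface of a datum

Since $|t|<1$, there are Hermitian norms on $n$ copies of $\mathbb C^2$ for which all $Df_i(0)$ are strict contractions. Choose small concentric balls $U_i'\Subset U_i$ such that each $f_i:\overline U_{i+1}\to U_i'$ is a strict contraction.

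Let $\widehat U_i$ be the blow-up of $U_i$ at its centre $o_i$, with exceptional curve $E_i$. Through the chart $\eta$, the map $g_i$ embeds $\overline U_{i+1}$ into $\widehat U_i$. Put
$$R_i=\widehat U_i\setminus g_i(\overline{U'_{i+1}}),\qquad\Sigma_i=U_i\setminus\overline{U_i'}.$$
Gluing $\Sigma_{i+1}\subset R_{i+1}$ to $g_i(\Sigma_{i+1})\subset R_i$ gives a compact surface $S(g)$.

We use the following standard facts [K; D1, Part I]; see also [OT, §2] and [D3, §3].

- The surfaces $S(g)$ are exactly the Kato surfaces with $b_2=n$. The Enoki surfaces, including the parabolic Inoue surfaces, are those with $t\ne0$.
- The universal cover $\widetilde S$ is glued from the $R_i$, $i\in\mathbb Z$. Its compact irreducible curves are the strict transforms $C_i$ of the $E_i$.
- The group $H_2(\widetilde S,\mathbb Z)$ has an orthogonal basis of exceptional classes $e_i$, and $[C_i]=e_i-e_{i+1}-\dots-e_{i+1+m_i}$ with $m_i\ge0$. The Dloussky sequence is $(m_i+2)$.
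- Put $\widehat S_i=\bigcup_{l<i}R_l\cup U_i$. Then $\widehat S_{i+1}$ is the blow-up of $\widehat S_i$ at $o_i$. The natural map $\varpi_i:\widetilde S\to\widehat S_i$ contracts $\bigcup_{l\ge i}C_l$ to $o_i$ and maps its complement isomorphically onto $\widehat S_i\setminus\{o_i\}$.

We need Dloussky's correspondence between surfaces and germs in families.

**Proposition 1.** (i) For families of data $g,g'$, the isomorphisms $S(g)\to S(g')$ correspond bijectively, locally on the base, to families $\gamma$ in $\Gamma$ with $\gamma\cdot g=g'$.

(ii) Every family of Kato surfaces is locally of the form $S(g)$.

*Proof.* (i) Lift an isomorphism to $\varphi:\widetilde S\to\widetilde S'$. The $e_i$ are the only classes of square $-1$ and canonical degree $-1$. So $\varphi_*e_i=e'_{\pi(i)}$ for a permutation $\pi$ of $\mathbb Z$, which is locally constant on the base. The formula for $[C_i]$ gives $\varphi(C_i)=C'_{\pi(i)}$ and $\pi(i+1)>\pi(i)$. Thus $\pi$ is a translation, and $\varphi$ commutes with deck transformations. After rotating indices and changing the lift, we may assume $\pi=\mathrm{id}$.

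Now $\varphi$ induces isomorphisms $\widehat S_i\setminus\{o_i\}\to\widehat S_i'\setminus\{o_i'\}$. A sequence tends to $o_i$ exactly when its lift accumulates only on $\bigcup_{l\ge i}C_l$ and at the end $l\to+\infty$. This property is preserved by $\varphi$, also when the parameter varies along a convergent sequence. So these isomorphisms extend continuously over $o_i$. By Cauchy's formula the extensions $b_i$ are jointly holomorphic. They are $n$-periodic and satisfy $b_if_i=f_i'b_{i+1}$. Since the image of $Df_i(0)$ is the $x$-axis, we get $b_i\in B$ and $b\cdot g=g'$.

Conversely, if $b\cdot g=g'$, then $b_i$ lifts through all later blow-ups. For $i\ll0$, the map $\varpi_i$ sends a given compact subset of $\widetilde S$ into the domain of $b_i$. The lifts therefore define an equivariant isomorphism $\widetilde S\to\widetilde S'$, holomorphic in the parameter. The two constructions are mutually inverse and respect composition.

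(ii) Let $S=S(g)$ be a fibre, with tangent sheaf $\Theta$ and canonical bundle $\omega_S$. By Hartogs' theorem, a section of $T_S^*\otimes\omega_S$ gives an $F_0^*$-invariant germ at $o_0$. Since $\operatorname{Jac}F_0(0)=0$, pull-back strictly increases the order of such a germ, so the germ is zero. Hence $H^2(S,\Theta)=0$, a special case of a theorem of Nakamura [N]. Riemann–Roch then gives $h^1(\Theta)=h^0(\Theta)+2n$.

The Mayer–Vietoris sequence of the gluing is
$$0\to H^0(S,\Theta)\to\bigoplus H^0(R_i,\Theta)\xrightarrow{\ \partial\ }\bigoplus H^0(\Sigma_i,\Theta)\to H^1(S,\Theta).$$
By Hartogs' theorem, $H^0(\Sigma_i,\Theta)=H^0(U_i,\Theta)$, and $H^0(R_i,\Theta)$ is its subspace of fields vanishing at $o_i$. The map $\partial$ is this inclusion minus pull-back by the $g_i$. The pull-back is compact by Montel's theorem. Thus $\partial$ has closed image and index $-2n$. Comparing dimensions shows that the last arrow is surjective.

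Polynomial fields are dense, so a finite-dimensional space of tuples $(\psi_i)$ of polynomial fields surjects onto $H^1(S,\Theta)$. Replace $g_i$ by $g_i\circ(\mathrm{id}+\psi_{i+1})$ in the gluing, with $\psi$ small. This deformation has surjective Kodaira–Spencer map. The Kuranishi space is smooth, so every deformation of $S$ is locally a pull-back of this one.

We claim that if a perturbed surface is a Kato surface, then the perturbed maps satisfy $f_i(0)=0$ for all $i$. They are still contractions. So as $l\to\infty$, the images $f_i\cdots f_{l-1}(U_l)$ shrink to a point $z_i$, and $f_i(z_{i+1})=z_i$.

Suppose $z_i\neq0$. Take the largest $l\ge i$ with $f_i\cdots f_{l-1}(0)=0$, allowing the empty composition. Then $f_l\cdots f_{l'-1}(0)\ne0$ for every $l'>l$, and $0\notin f_l\cdots f_{l'-1}(U_{l'})$ for large $l'$. Follow a point of $E_l$ through the successive removed balls using $g_l^{-1},g_{l+1}^{-1},\dots$. It never meets a centre, and it lands in some $R_{l'}$ after a bounded number of steps. So a neighbourhood of $E_l$ maps locally biholomorphically to the surface. This produces a curve of negative canonical degree. On a minimal surface with negative definite intersection form, adjunction rules this out. Hence all $z_i=0$, which proves the claim.

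In a family of Kato surfaces the perturbed maps therefore satisfy $g_i(0)=(0,a_i)$, with $a_i$ holomorphic in the parameter. The coordinate changes $(x,y)\mapsto(x,y-a_ix)$ turn them into a family of data. ∎

Thus $\mathfrak M_n$ is the quotient stack of the sheaf of data by $\Gamma$.

A **level-$N$ structure** on a family is given locally by an isomorphism with some $S(g)$. Two such isomorphisms are identified if they differ by a family in $K^n$. We shall show that $K^n$ acts freely on data and that the quotient sheaf is a manifold.

### Jets

Put $s_c(x,y)=(x,y+cx^N)$ and $L=\{s_c:c\in\mathbb C\}K$. The group $L$ is normalized by $\theta(B)$. For $k=\mathrm{id}+(\alpha,\beta)\in K$ we have
$$\theta(k)=\Big(x+\alpha\circ\eta,\ \ y+\frac{\beta\circ\eta-y\,\alpha\circ\eta}{x+\alpha\circ\eta}\Big).\tag{1}$$
Let $\chi(k)$ be the coefficient of $x^{N+1}$ in $\beta$. Then (1) gives
$$\theta_0(k):=s_{-\chi(k)}\theta(k)\in K.\tag{2}$$

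So the class $j(g)\in(L\backslash G)^n$ is $K^n$-invariant, and $H$ acts algebraically on $(L\backslash G)^n$.

Each class in $L\backslash G$ has a unique representative $P\circ A$ with $A$ linear and $P$ a polynomial map of degree at most $N$, tangent to the identity, with no $x^N$ term in its second component. Hence
$$(L\backslash G)^n=GL_2^n\times\mathbb C^{d-5n}.$$
Write $q(j)$ for the tuple of representatives. For $c\in\mathbb C^n$ put $q(j,c)_i=s_{c_i}q(j)_i$.

## 3. Non-zero trace

In this section $0<|t|<1$. Put
$$\mu_i=\delta_i/t_i,\qquad\kappa_i=(A_{i-1})_{12}/t_{i-1},\qquad\ell_i=x+\kappa_iy.$$
Call a datum *normal* if
$$g_i=(t_ix,\ \mu_iy+p_i(x)),\qquad p_i=\sum_{a\ge1}p_{i,a}x^a .$$
The next lemma is a cyclic version of the first step towards the normal form of Enoki germs [DK, F]. We need its explicit equations.

**Lemma 2.** There is a unique $b(g)=((X_i,Y_i))_i\in B^n$ such that $b(g)\cdot g$ is normal and
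$$X_i\equiv\ell_i,\quad Y_i\equiv y\pmod{\mathfrak m^2},\qquad Y_i(x,0)=0.$$
It is holomorphic in families. Each Taylor coefficient of $X_i,Y_i,p_i$ is a polynomial in finitely many coefficients of $g$ and finitely many of the quantities $t^{-1}$, $\delta_l^{-1}$, $(1-t^a)^{-1}$.

If $g_i'\equiv s_{c_i}g_i$ modulo $K$, then
$$b(g')\equiv b(g)\pmod{K^n},\qquad p_i'\equiv p_i+t_i^Nc_ix^N\pmod{x^{N+1}}.\tag{3}$$

*Proof.* The normalizations make $\theta(b_i)$ tangent to the identity, so $t_i$ and $\delta_i$ are unchanged. Put $D_i=\operatorname{Jac}b_i$ and $W_i=(X_i\circ f_i)/u_i$. Both equal $1$ at the origin.

A datum is normal exactly when its first components are $t_ix$ and its Jacobians are constant. The conditions on $b$ are therefore
$$X_i\circ f_i=t_iX_{i+1},\qquad D_{i+1}=(D_i\circ f_i)\,\frac{\operatorname{Jac}g_i}{\delta_iW_i}.\tag{4}$$
The first equation is solved by the Koenigs limit $X_i=\lim_{r}t^{-r}\ell_i\circ F_i^r$. This converges because $\ell_i\circ F_i-t\ell_i\in\mathfrak m^2$ and $|F_i^r|=O(\vartheta^r)$ near $0$ for some $\vartheta<|t|^{1/2}$. Iterating the second equation expresses $D_i$ as a convergent infinite product. Then $Y_i$ is obtained by integration in the coordinates $(X_i,y)$ from
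$$dX_i\wedge dY_i=D_i\,dx\wedge dy,\qquad Y_i(x,0)=0.\tag{5}$$
Finally,
$$p_i(X_{i+1}(x,0))=\frac{Y_i\circ f_i}{X_i\circ f_i}(x,0).\tag{6}$$
All limits are locally uniform in parameters.

In degree $a$, the equations (4) are cyclic linear systems. Solving the first requires inverting only $t$ and $1-t^{a-1}$, for $a\ge2$. Solving the second requires inverting only $1-t^a$, for $a\ge1$. This proves uniqueness and the statement on coefficients.

For $g'$ as stated, $f_i'\equiv f_i$ modulo $\mathfrak m^{N+1}$, so $X_i'\equiv X_i$ modulo $\mathfrak m^{N+1}$. Since $\operatorname{Jac}s_c=1$, the germs $\operatorname{Jac}g_i$, $W_i$ and $D_i$ are unchanged modulo $\mathfrak m^N$. So $Y_i$ is unchanged modulo $\mathfrak m^{N+1}$. The germ $b_i'b_i^{-1}\in K$ preserves the $x$-axis, so its lift lies in $K$ by (2). Also $\theta(b_i)$ commutes with $s_{c_i}$ modulo $K$. The two normal data thus differ, modulo $K$, by left composition with $s_{c_i}$. This proves (3). ∎

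**Lemma 3.** The elements of $B^n$ that send a given normal datum to a normal datum are exactly those of the form
$$\gamma_i=(\lambda_ix,\ \nu_iy+h_i(x)),\qquad h_i\in x^2\mathbb C\{x\}.$$

*Proof.* Such maps preserve normality. Conversely, let $\gamma$ send the datum to a normal datum. Then $x\circ\gamma_i$ is an eigenfunction of $F_i$ with eigenvalue $t$. By the degreewise uniqueness above, it equals $\lambda_ix$. After composing with a map of the displayed form, we may assume that each $\gamma_i$ is tangent to the identity and preserves the $x$-axis. Then $\gamma=\mathrm{id}$ by Lemma 2. ∎

Using the normal datum $b(g)\cdot g$, define $I(g)\in\mathbb C^n$ by
$$I_i(g)=\sum_{r\ge0}w_{i,r}\,p_{i-r,N+r},\qquad w_{i,0}=1,\quad w_{i,r+1}=w_{i,r}\frac{t_{i-r}^{N+r}}{\mu_{i-r-1}}.\tag{7}$$
These sums are modelled on the $q$-Borel invariants of linear $q$-difference equations [RSZ].

A product of $s$ consecutive $t_i$ has modulus at most $C|t|^{s/n}$. Writing the factors in (7) as products of such blocks gives
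$$|w_{i,l}/w_{i,r}|\le C^{l+1}|t|^{(l-r)^2/(2n)}\qquad(l\ge r\geq0),\tag{8}$$
with $C$ locally uniform on $\{t\neq0\}$. So (7) converges locally uniformly in families.

**Proposition 4.** The group $K^n$ acts freely on data with $t\neq0$. Two families of such data are related by a family in $K^n$ if and only if they have the same $(j,I)$. The map $(j,I)$ has a holomorphic section over $\{0<|t|<1\}\times\mathbb C^n$.

*Proof.* The shears $\gamma_i=(x,y+h_i(x))$ act on normal data by
$$p'_{i,a}=p_{i,a}+t_i^ah_{i,a+1}-\mu_ih_{i+1,a}.$$
Fix $i$ and put $\beta_r=w_{i,r}\mu_{i-r}h_{i-r+1,N+r}$. Then
$$w_{i,r}(p'-p)_{i-r,N+r}=\beta_{r+1}-\beta_r.\tag{9}$$
By (8), $\beta_r\to0$. Summing gives
$$I_i'=I_i-\mu_ih_{i+1,N}.\tag{10}$$

Suppose $g'=k\cdot g$ with $k\in K^n$. By (3) and Lemma 3, $b(g')\,k\,b(g)^{-1}$ is a shear with $h_i=O(x^{N+1})$. So $I'=I$. If moreover $g'=g$, then (9) gives $h=0$, and so $k=\mathrm{id}$.

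Conversely, suppose that $(j,I)$ agree. Then $p_i'\equiv p_i$ modulo $x^N$. Set $h_{i,a}=0$ for $a<N$, and
$$h_{i-r+1,N+r}=-\frac1{\mu_{i-r}}\sum_{l\ge r}\frac{w_{i,l}}{w_{i,r}}\,(p'-p)_{i-l,N+l}\qquad(r\ge0).$$
By (8) these coefficients grow at most geometrically, locally uniformly in parameters. Those with $r=0$ vanish because $I'=I$. So we obtain a family of shears $\gamma\in K^n$ satisfying (9). Then $b(g')^{-1}\gamma\,b(g)$ lies in $K^n$ and sends $g$ to $g'$.

For the section, normalize $q(j)$, add $(I_i-I_i(q(j)))x^N$ to $p_i$, and apply $b(q(j))^{-1}$. This does not change $j$ and gives the prescribed $I$. ∎

For an integer $a_0$, put
$$\mathbf J=\{j\in(L\backslash G)^n:\ t^a\ne1\text{ for }1\le a\le a_0\},\qquad\mathbf J^*=\mathbf J\cap\{t\ne0\}.$$
These are $H$-invariant affine varieties. Fix $a_0$ so large that the $N$-jet of $b(q(j))$ is regular on $\mathbf J^*$ and the functions $p_{i,a}(q(j,c))$, for $a\le3N$, are regular on $\mathbf J^*\times\mathbb C^n$.

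**Lemma 5.** The induced action of $H$ on $(j,I)$ is given by a regular map $H\times\mathbf J^*\times\mathbb C^n\to\mathbf J^*\times\mathbb C^n$.

*Proof.* Rotations permute the indices. For $\beta\in B^n$, the element $b(\beta\cdot g)\,\beta\,b(g)^{-1}$ has the form given in Lemma 3. By (3), its $N$-jet is a regular function of $j$ and $\beta\bmod K^n$. Factor it into a shear and a diagonal map. The shear acts on $I$ by (10). Substitution in (7) shows that $(\lambda_ix,\nu_iy)_i$ multiplies $I_i$ by $\nu_i\lambda_i^{-1}\lambda_{i+1}^{-N}$. Both formulas involve only the $N$-jet. ∎

## 4. A slice at trace zero

**Proposition 6.** Let $g$ be a family of data, and suppose $t=0$ at a point $\zeta_0$ of the base. There are unique germs at $\zeta_0$ of holomorphic families $k\in K^n$ and $c\in\mathbb C^n$ such that $k\cdot g=q(j(g),c)$.

*Proof.* Let $c^0$ be such that $q=q(j(g),c^0)$ has the same $N$-jets as $g$. By (2), the required equation is equivalent to $c_i=c_i^0+\chi(k_i)$ together with
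$$k_{i+1}=q_i^{-1}\,\theta_0(k_i)\,g_i.\tag{11}$$
The right side lies in $K$ whenever $k_i$ does. It suffices to show that (11) has a unique $2n$-periodic solution, since uniqueness then forces period $n$. Rotate the indices so that $t_0(\zeta_0)=0$.

Write $\mathbb D(r,r')=\{|x|<r,\ |y|<r'\}$ and $\mathbb D(r)=\mathbb D(r,r)$. We use the following estimate, for $r,r'\le1$.

> $(*)$ Let $k\in K$. If $(k-\mathrm{id})\circ\eta$ extends to $\mathbb D(r,r')$ with sup norm at most $\varepsilon\le r/2$, then $\theta_0(k)$ extends there and $|\theta_0(k)-\mathrm{id}|\le C_N\,\varepsilon/r$.

Indeed, $\alpha\circ\eta$ and $\beta\circ\eta$ are divisible by $x$, and the quotients are bounded by $\varepsilon/r$. So (1) gives $|\theta(k)-\mathrm{id}|\le4\varepsilon/r$. Cauchy's inequality gives $|\chi(k)|r^N\le4\varepsilon/r$, and $(*)$ follows.

Let $\rho>0$ be small, and shrink the base so that $|t_0|\le\rho$. The positive constants $C,\vartheta$ below may change from step to step, but are independent of $\rho$ and of the parameter. Consider the Banach space of bounded holomorphic maps $\mathbb D(\rho^2)\to\mathbb C^2$ vanishing to order at least $N+1$. Let $k_0-\mathrm{id}$ lie in its open ball of radius $\rho^{2n+4}$, and define $k_1,\dots,k_{2n}$ by (11).

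Since $\eta(\mathbb D(\rho^2,1))\subset\mathbb D(\rho^2)$, estimate $(*)$ gives
$$|\theta_0(k_0)-\mathrm{id}|\le C\rho^{2n+2}\quad\text{on }\mathbb D(\rho^2,1).$$
Now $u_0\circ\eta\equiv t_0x$ modulo $\mathfrak m^2$, and $|t_0|\le\rho$. Hence $g_0\eta$ maps $\mathbb D(\vartheta\rho)$ into $\mathbb D(\rho^2,1)$. Using $q_0^{-1}g_0\in K$ and $N+1\ge2n+2$, we get
$$|(k_1-\mathrm{id})\circ\eta|\le C\rho^{2n+2}\quad\text{on }\mathbb D(\vartheta\rho).$$
Repeated use of $(*)$ and (11) now gives
$$|k_l-\mathrm{id}|\le C\rho^{2n+3-l}\quad\text{on }\mathbb D(\vartheta\rho),\qquad2\le l\le2n.$$
Since $k_{2n}-\mathrm{id}$ vanishes to order $N+1$, the Schwarz lemma yields
$$|k_{2n}-\mathrm{id}|\le C\rho^{N+4}\le\tfrac1{10}\rho^{2n+4}\quad\text{on }\mathbb D(\rho^2)$$
for small $\rho$.

Thus $k_0\mapsto k_{2n}$ maps the ball holomorphically into the ball of one tenth the radius. By Cauchy's estimate it is a $\frac15$-contraction of the closed ball of half the radius. The iterates of the identity converge uniformly to a fixed point, which is therefore holomorphic in the parameter.

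Any holomorphic family of solutions satisfies $|k_0-\mathrm{id}|=O(\rho^{2N+2})$ on $\mathbb D(\rho^2)$. So any two periodic solutions lie in the half ball for small $\rho$, and they agree near $\zeta_0$. ∎

Taking the base to be a point shows that $K^n$ also acts freely on data with $t=0$. Each such orbit contains exactly one datum $q(j,c)$.

## 5. Extending the invariants across trace zero

Evaluate (7) on $q(j,c)$. Each term is a polynomial in $c$. Let
$$I^0(j)+\Lambda(j)c$$
be the part of degree at most one in $c$ of the finite sum over $0\le r\le2N$. The vector $I^0$ and the $n\times n$ matrix $\Lambda$ are regular on $\mathbf J^*$.

**Proposition 7.** The function $\Delta=t^{-N}\det\Lambda$ is regular on $\mathbf J$ and equals $1$ on $\{t=0\}$. The map
$$\Phi(j,c)=\Lambda(j)^{-1}\big(I(q(j,c))-I^0(j)\big)$$
extends holomorphically to $\{|t|<1,\ \Delta\ne0\}\times\mathbb C^n$, and $\Phi(j,c)=c$ when $t=0$.

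*Proof.* **Step 1: rescaling.** Fix an index $i_0$. Extend the order of vanishing along $\{t_{i_0}=0\}$ to a valuation $\operatorname{val}$ on an algebraic closure of $\mathbb C(\mathbf J)$, with valuation ring $\mathfrak o$. Then $\operatorname{val}t=1$ and $\operatorname{val}\kappa_i\ge-1$. The coefficients of $q(j)$ lie in $\mathfrak o$, and so do $\delta_i^{-1}$, $\mu_i^{-1}$ and all $(1-t^a)^{-1}$.

Choose $\tau$ with $\tau^n=t$, and an $n$-periodic sequence $\rho_i$ with
$$t_i\rho_{i+1}=\tau\rho_i,\qquad3\le\operatorname{val}\rho_i\le4-\tfrac1n.$$
This is possible because the recursion raises the valuation by $1/n$ at each of the $n-1$ steps $i\neq i_0$. Put
$$\sigma_i=(\tau\rho_i)^N/t,\qquad\tilde c_i=\sigma_ic_i.$$
Then
$$3N-1<\operatorname{val}\sigma_i\le4N-1.\tag{12}$$

On the $i$-th chart use the formal coordinates $(\tilde x,\tilde y)=(\ell_i,y)/\rho_i$. Let $\mathfrak n$ be the ideal $(\tilde x,\tilde y)$ of $\mathfrak o[\tilde c][[\tilde x,\tilde y]]$.

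On chart $i+1$ we have $x,y\in(\rho_{i+1}/t)\mathfrak n$. The linear part of $u_i$ is $t_i\ell_{i+1}=\tau\rho_i\tilde x$, and its other terms lie in $(\rho_{i+1}/t)^2\mathfrak n^2$. Since $\operatorname{val}\rho_{i+1}\ge3$, we get
$$u_i\in\tau\rho_i(\tilde x+\mathfrak n^2).$$
The variable $c_i$ enters $v_i$ only through the term $c_iu_i^N\in t\tilde c_i\mathfrak n$. Hence $v_i\in t\mathfrak n$. In the new coordinates it follows that
$$f_i=\rho_i^{-1}\big(u_i(1+\kappa_iv_i),\ u_iv_i\big)\in\tau\cdot(\tilde x+\mathfrak n^2,\ \mathfrak n^2).\tag{13}$$

**Step 2: integrality of the normal form.** Put $\tilde X_i=X_i/\rho_i$. The first equation of (4) becomes $\tilde X_{i+1}=\tau^{-1}\tilde X_i\circ f_i$. By (13), its homogeneous part of degree $a\geq2$ expresses
$$\tilde X_{i+1,a}(\tilde x,\tilde y)-\tau^{a-1}\tilde X_{i,a}(\tilde x,0)$$
in terms of the parts of lower degree, with coefficients in $\mathfrak o[\tilde c]$. Since $1-t^{a-1}$ is a unit, induction gives $\tilde X_i\in\tilde x+\mathfrak n^2$.

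Write $\tilde X_i=\tilde x\alpha+\tilde y\beta$ with $\alpha\in1+\mathfrak n$ and $\beta\in\mathfrak n$. Then
$$W_i=(1+\kappa_iv_i)(\alpha\circ f_i)+v_i(\beta\circ f_i)\in1+\mathfrak n.$$
The function $\operatorname{Jac}g_i/\delta_i$ does not depend on $c$, and it lies in $1+\mathfrak n$. The same induction, applied to the second equation of (4), gives $D_i\in1+\mathfrak n$. Non-zero integers are units of $\mathfrak o$, so (5) gives $Y_i\in y(1+\mathfrak n)$. Therefore
$$\frac{Y_i\circ f_i}{X_i\circ f_i}\in v_i(1+\mathfrak n)\subset t\mathfrak n.$$
By (6) and (3),
$$\tilde p_{i,a}:=\rho_{i+1}^a\,p_{i,a}/t\in\mathfrak o[\tilde c],\qquad\tilde p_{i,N}=\tilde p_{i,N}|_{c=0}+\tilde c_i.\tag{14}$$

**Step 3: the weights.** The series (7) becomes
$$\frac{\rho_{i+1}^N}{t}I_i=\sum_{r\ge0}\tilde w_{i,r}\,\tilde p_{i-r,N+r},\qquad\tilde w_{i,0}=1,\quad\frac{\tilde w_{i,r+1}}{\tilde w_{i,r}}=\frac{\tau^{N+r}}{\mu_{i-r-1}\,\rho_{i-r}}.$$
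The last ratio has valuation greater than $(N+r)/n-4\ge r/n$. Thus
$$\operatorname{val}\tilde w_{i,r}>\frac{r(r-1)}{2n}\qquad(r\ge1).\tag{15}$$
By (14) and (15), the matrix
$$\tilde\Lambda=\operatorname{diag}(\rho_{i+1}^N/t)\ \Lambda\ \operatorname{diag}(\sigma_i)^{-1}$$
is congruent to the identity modulo the maximal ideal of $\mathfrak o$. Its determinant is $\Delta$. So $\Delta-1$ has positive order along $\{t_{i_0}=0\}$ for every $i_0$. This proves the first assertion.

**Step 4: the remainder.** Write
$$I(q(j,c))-I^0-\Lambda c=\sum_{r\ge0}Q_r.$$
For $r\le2N$, the vector $Q_r$ is the part of the $r$-th term of (7) of degree at least two in $c$. For $r>2N$ it is the whole term.

Consider the coefficients of $\tilde Q_r=\operatorname{diag}(\rho_{i+1}^N/t)\,Q_r$ as a polynomial in $c$.

- For $r\le2N$, they have valuation greater than $6N-2$, by (12), (14) and (15).
- For $r>2N$, they have valuation greater than $2N^2/n\ge8N$, by (14) and (15).

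Both bounds exceed $4N-1$. By (12), all coefficients of
$$\Lambda^{-1}Q_r=\operatorname{diag}(\sigma_i)^{-1}\tilde\Lambda^{-1}\tilde Q_r$$
have positive valuation.

These coefficients are rational functions of $j$, regular where $0<|t|<1$ and $\Delta\ne0$. We have shown that they vanish along every component of $\{t=0\}$. So each $\Lambda^{-1}Q_r$ is holomorphic on $\{|t|<1,\ \Delta\ne0\}\times\mathbb C^n$ and is zero on $\{t=0\}$.

The series $\Phi-c=\sum\Lambda^{-1}Q_r$ converges locally uniformly where $t\ne0$. The $t_i$ are among the coordinates of $\mathbf J$. So every point of $\{t=0\}$ is the centre of a small polydisc whose distinguished boundary avoids $\{t=0\}$. By the maximum principle, the series converges uniformly on that polydisc. ∎

## 6. Proof of the Theorem and the Corollary

### Construction of $\mathbf M$

By Proposition 7, the open sets $\mathbf J^*$ and $\mathbf J^0=\{\Delta\ne0\}$ cover $\mathbf J$. Glue $\mathbf J^*\times\mathbb C^n$, with coordinates $(j,I)$, to $\mathbf J^0\times\mathbb C^n$, with coordinates $(j,z)$, by
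$$I=I^0(j)+\Lambda(j)z.$$
The result $\mathbf M$ is an algebraic affine bundle over the affine variety $\mathbf J$. So it is a smooth rational affine variety. In particular, $M=\{|t|<1\}$ is Hausdorff and Stein.

For a datum $g$, define $\Pi(g)\in M$ as follows.

- If $t\ne0$, take $(j(g),I(g))$ in the first chart.
- If $t=0$, take $(j,c)$ in the second chart, where $q(j,c)$ is the representative given by Proposition 6.

The map $\Pi$ is $K^n$-invariant. We claim that it has three further properties:

- it is holomorphic on every family of data;
- it has holomorphic local sections near every point of $M$;
- two families with the same $\Pi$ are locally related by a unique family in $K^n$.

Where $t\ne0$, these follow from Proposition 4. Near a point with $t=0$, Proposition 6 lets us replace any family by one of the form $q(j,c)$. By Proposition 7, in the second chart we have
$$\Pi(q(j,c))=(j,\Phi(j,c)),$$
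both for $t\ne0$ and for $t=0$. Since $\Phi=c$ on $\{t=0\}$, the map $(j,c)\mapsto(j,\Phi)$ is a local biholomorphism at each point with $t=0$, and it fixes that point. The three properties follow.

### Part 1

We have shown that $K^n$ acts freely on the sheaf of data, with quotient $M$. By Proposition 1,
$$\mathfrak M_n\simeq[M/(\Gamma/K^n)]=[M/H].$$

Local sections of $\Pi$ and polynomial representatives of jets show that the action $H\times M\to M$ is holomorphic. By Lemma 5, it agrees with a rational map $H\times\mathbf M\dashrightarrow\mathbf M$ that is regular where $t\ne0$. The coordinate functions of this map are holomorphic near $\{t=0\}$, so they have no poles. The map is therefore regular. It satisfies the axioms of an action because it does so on $M$.

### Part 2

By Proposition 1 and freeness, a surface with level structure has no non-trivial automorphism, and the sheaf of isomorphism classes is $M$. The families over the local sections of $\Pi$ glue uniquely to a universal family. So $M$ is a fine moduli space.

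Since $\mathbf J$ is affine, the affine bundle $\mathbf M\to\mathbf J$ has a section. It is thus the total space of a vector bundle $\mathcal E$ of rank $n$. As $\mathbf J$ is open in an affine space, $K_0(\mathbf J)=\mathbb Z$. So $\mathcal E$ is stably trivial.

The subset $\{|t|<1\}$ of $\mathbf J$ is the Stein manifold $\Omega\times\mathbb C^{d-5n}$. On a Stein manifold the holomorphic and topological classifications of vector bundles agree [G]. So over this subset $\mathcal E$ is pulled back from $\Omega$. Hence $M$ is the total space of a stably trivial bundle of rank $d-4n\ge2n$ over $\Omega$.

Scaling the matrices by positive reals shows that $\Omega$ is homotopy equivalent to $GL_2(\mathbb C)^n$, hence to $U(2)^n$. The latter has real dimension $4n$. A stably trivial complex bundle of rank at least $2n$ on it is topologically trivial. By [G] again, $M\cong\Omega\times\mathbb C^{d-4n}$.

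### Part 3

The function $t=\prod t_i$ is a product of coordinates on $\mathbf J$. This gives the normal crossing statement.

The curve $E_i$ appears in $U_{i+1}$ as the smooth germ $\{u_i=0\}$. The number $m_i$ counts the centres after $o_{i+1}$ that lie on its successive strict transforms. In particular, $m_i\ge1$ if and only if $t_i=0$.

Let $m\ge1$ and suppose $m_i\ge m$. For $1\le l<m$, the strict transform in $U_{i+l+1}$ is tangent to the $x$-axis and transverse to the exceptional curve $\{u_{i+l}=0\}$. Hence
$$t_{i+1},\dots,t_{i+m-1}\ne0.\tag{16}$$
It follows that $m_{i+1}=\dots=m_{i+m-1}=0$ and $m\le n$.

Now assume only (16). Then $\gamma(x)=f_{i+1}\cdots f_{i+m-1}(x,0)$ is a smooth curve through the infinitely near points $o_{i+1},\dots,o_{i+m+1}$. Another smooth curve passes through these points exactly when its intersection multiplicity with $\gamma$ is at least $m+1$. So
$$m_i\ge m\iff u_i(\gamma(x))=O(x^{m+1}).\tag{17}$$
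These are $m$ independent linear equations on the $m$-jet of $u_i$.

On the locus $m_i\ge m$, the condition $m_i\ge m+1$ says that the next strict transform is tangent to the $x$-axis. This is a Zariski-closed condition on $(m+1)$-jets. In particular, each $m_i$ is upper semicontinuous. Since $n+1\le N-1$, all the jets involved are functions of $j$.

Fix a sequence $\mathbf m\ne0$ that occurs. The coefficients of the equations (17), with $m=m_i$, involve only germs $g_l$ with $m_l=0$. No equations are imposed on those germs. So in the space of $(N-1)$-jets, the locus of $\mathbf m$ is Zariski open in a vector bundle over an open subset of an affine space. It is smooth and irreducible, of codimension $\sum m_i$. The same holds for its preimage $M_{\mathbf m}$, because $\mathbf M$ maps to this jet space by a composition of affine bundles.

The group $H^\circ$ preserves $M_{\mathbf m}$, and $\mathbb Z/n$ rotates $\mathbf m$. Distinct rotations of $\mathbf m$ have the same sum. By semicontinuity, none of their loci meets the closure of another. The stack of this configuration is therefore $[M_{\mathbf m}/H_{\mathbf m}]$. ∎

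### Proof of the Corollary

(a) By Chevalley's theorem, the orbit relation $\{(p,hp)\}\subset\mathbf M\times\mathbf M$ is constructible. The set in question is locally its preimage under a pair of holomorphic classifying maps.

(b) The manifold $M$ is connected, and there is an exact sequence
$$\pi_1(H^\circ)\to\pi_1(M)\to\pi_1([M/H])\to\mathbb Z/n\to1.$$
The winding numbers of the $\delta_i$ identify $\pi_1(M)$ with $\mathbb Z^n$. The element $(\lambda_ix,y)_i$ of $H^\circ$ multiplies $\delta_i$ by $\lambda_{i+1}^{-1}$. So the first arrow is surjective. ∎

**Remark.** The rotations in part 3 cannot be omitted. In the notation of [OT], let $\varphi_a(z,\zeta)=(a\zeta z+\zeta,\zeta^2)$ with $a\neq0$. Then
$$\varphi_a\varphi_b=(ab\,\zeta^3z+\zeta^2+a\zeta^3,\ \zeta^4).$$
The germs $\varphi_a\varphi_b$ and $\varphi_b\varphi_a$ define isomorphic surfaces [B, Proposition 2.4]. If $ab\ne1$ and $a^3\ne b^3$, they give different points of the $\mathbb Z/3$-quotient of [OT, §7]. For configurations with a rotational symmetry, those quotients should therefore be read as moduli of surfaces with a marked curve.
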